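\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\wt}{\widetilde}

\title[A two-point proof for the scalar curvature equation]{A Two-Point Proof of Interior Estimates and Regularity for the Scalar Curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior curvature estimate of Fan and Shankar for the scalar curvature equation. It applies the maximum principle once, to the height of the graph above its own tangent planes. The proof is self-contained, works in every dimension, and gives an explicit bound. Interior regularity of $C^1$ viscosity solutions is obtained as a consequence.
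\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns graphs $\Sigma=(x,u(x))\subset\R^{n+1}$ of constant positive scalar curvature. In terms of the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$, and after a dilation, such a graph solves
\begin{equation}\label{eq: main}
\sigma_2(\kappa)=\sum_{i<j}\kappa_i\kappa_j=1 .
\end{equation}
We work on the elliptic branch of $2$-convex graphs, where the mean curvature is positive. The basic question is whether first order information on $u$ controls the curvature in the interior. For the equations $\sigma_k(\kappa)=1$ with $k\ge3$, the examples of Pogorelov \cite{Pogorelov} and Urbas \cite{Urbas} show that this should not be expected.

For $n=4$, Fan and Shankar \cite[Theorem 1.1]{FS} bounded $|\kappa(0)|$ by an implicit constant depending on $\|u\|_{C^1(B_1)}$ and on the modulus of continuity $\omega_{Du}$ of the gradient. Our purpose is to give an elementary proof of their theorem, in the following stronger form.

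\begin{theorem}\label{THM: curvature}
For every $n\ge2$ there are positive constants $\theta=\theta(n)$ and $C(n)$ with the following property. Suppose that $\Sigma=(x,u(x))$ is a smooth $2$-convex solution of \eqref{eq: main} over $B_1\subset\R^n$, and that $\omega_{Du}(\rho)\le\theta/2$ for some $\rho\in(0,1]$. Then
\begin{equation}\label{eq: estimate}
|\kappa(0)|\le \exp\left(C(n)\rho^{-2}\right).
\end{equation}
In particular, $|\kappa(0)|\le C(n,\omega_{Du})$.
\end{theorem}

\begin{remark}
Qiu and Yan \cite{QY} have proved a curvature estimate in all dimensions $n\ge 3$ that depends only on $n$ and $\|u\|_{C^1}$. We do not recover that improvement: our constant, like the one in \cite{FS}, involves $\omega_{Du}$. What we offer is the simplicity of the proof and the explicit form of \eqref{eq: estimate}.
\end{remark}

The regularity theorem of \cite{FS}, stated there for $n=4$, comes out of the same computation.

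\begin{theorem}[Regularity]\label{THM: regularity}
Let $n\ge3$. Every $2$-convex viscosity solution $u\in C^1(B_1)$ of \eqref{eq: main} belongs to $C^\infty(B_1)$.
\end{theorem}

Let us place these statements among earlier results. The two-dimensional estimate goes back to Heinz \cite{Heinz}. For the Hessian equation $\sigma_2(D^2u)=1$, interior estimates are due to Warren and Yuan \cite{WY} for $n=3$, to Shankar and Yuan \cite{SY} for $n=4$, and to Li and Wu \cite{LW} for all $n$. Hung, Liu and Trudinger \cite{HLT} then gave a direct proof by a three-point maximum principle. They also describe there an earlier two-point argument of theirs for the differentiated Hessian equation.

For the curvature equation \eqref{eq: main}, Guan and Qiu \cite{GQ} treated convex solutions, and Qiu \cite{Qiu} treated the case $n=3$. The proof for $n=4$ in \cite{FS} combines an almost Jacobi inequality, a doubling inequality, refined gradient estimates, an Alexandrov-type theorem, Savin's small perturbation theorem \cite{Savin}, and compactness. The proof in \cite{QY} solves an auxiliary Dirichlet problem, separates the two resulting graphs by a doubling argument, and ends with a two-surface Pogorelov estimate. Our proof of Theorem \ref{THM: curvature} uses none of these tools, and it differentiates the equation only once.

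The strategy is as follows. After a rotation, the gradient is small on a ball whose size is determined by $\omega_{Du}$. Take $X\in\Sigma$ and a point $P$ on the tangent plane at $X$. Let $s=|P-X|$, and let $t(P)$ be the vertical height of $\Sigma$ above $P$. We show that
\begin{equation}\label{eq: intro two-point}
t(P)\le\varphi(s)+s\,\psi(P),
\end{equation}
where $\varphi'$ is a logarithm and $\psi$ is a quadratic penalty vanishing over the origin. Letting $s\to0$ over the origin bounds the curvature. If \eqref{eq: intro two-point} fails, we take the second variation at the worst pair $(X,P)$. The concavity of $\varphi'$ produces a good term in the direction of $P-X$. This term beats the error from the penalty, because ellipticity can degenerate only at the rate $H^{-2}$, where $H$ is the mean curvature.

The closest earlier work is \cite{HLT}. The logarithmic profile, the additive penalty, the reflected variation, and the use of a one-directional Hessian bound to improve G\aa rding's inequality all appear there for the Hessian equation. In that flat setting, \eqref{eq: intro two-point} is essentially their three-point inequality with two of the points merged. Concave profiles with penalties go back to Ishii and Lions \cite{IL}. Comparing a hypersurface with its tangent planes through a two-point function is the method of Andrews \cite{Andrews}; see also \cite{ALM}.

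The additional difficulty for \eqref{eq: main} is that the two points of $\Sigma$ have different tangent planes, while the curvature at $X$ is not bounded in advance. We deal with it by two choices. First, $s$ is measured inside the tangent plane at $X$, and the penalty depends on $P$ alone. This makes $P-X$ an exact principal direction. Second, the two points are moved together along the intersection of their tangent planes. As a result, the uncontrolled curvatures at $X$ never enter the error terms.

\bigskip
\noindent{\bf Organization.} Section \ref{Sec: prelim} fixes notation and records an algebraic identity. Section \ref{Sec: two-point} contains the maximum principle argument. Theorem \ref{THM: curvature} is deduced from it in Section \ref{Sec: curvature}, and Theorem \ref{THM: regularity} in Section \ref{Sec: regularity}.

\section{Preliminaries}\label{Sec: prelim}

Let $E=(0,\dots,0,1)\in\R^{n+1}$ and $W=\sqrt{1+|Du|^2}$, and let $N=(-Du,1)/W$ be the upward unit normal of $\Sigma$. We write $A=(h_{ij})$ for both the second fundamental form and the shape operator. Thus $A(\xi,\xi)=D^2u(\bar\xi,\bar\xi)/W$ for a tangent vector $\xi$ with horizontal part $\bar\xi\in\R^n$. The covariant derivative $\nabla A=(h_{ijk})$ is totally symmetric by the Codazzi equations. Along a geodesic $X(\tau)$ of $\Sigma$ with velocity $\xi$,
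\begin{equation}\label{eq: geodesic}
X''=A(\xi,\xi)N,\qquad N'=-A\xi,\qquad N''=-(\nabla_\xi A)\xi-|A\xi|^2N .
\end{equation}

\begin{definition}
A $C^2$ graph is \emph{$2$-convex} if $H=\operatorname{tr}A>0$ and $\sigma_2(\kappa)>0$ at each point.
\end{definition}

For a $2$-convex graph, \eqref{eq: main} says that
\begin{equation}\label{eq: H}
H=\sqrt{2+|A|^2}.
\end{equation}
The linearized operator has coefficients $F^{ij}=H\delta_{ij}-h_{ij}$. In an orthonormal principal frame,
\begin{equation}\label{eq: F}
F^{ii}\ge\frac1H,\qquad \sum_iF^{ii}=(n-1)H,\qquad \sum_iF^{ii}\kappa_i=2,\qquad \sum_iF^{ii}h_{iik}=0 .
\end{equation}
The inequality holds because $(H-\kappa_i)(H+\kappa_i)\ge2$ and $|\kappa_i|<H$. The last identity is the derivative of \eqref{eq: main}.

We shall use G\aa rding's inequality \cite{Garding} for $\sigma_2$ with its exact remainder.

\begin{lemma}\label{LEM: Garding}
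Let $A$ and $\wt A$ be symmetric matrices whose traces satisfy $H=\sqrt{2+|A|^2}$ and $\wt H=\sqrt{2+|\wt A|^2}$. Then
\[
\frac{\ip{HI-A,\wt A}-2}{H}=\frac{\wt H}{2}\left|\frac AH-\frac{\wt A}{\wt H}\right|^2+\frac1{\wt H}\left(1-\frac{\wt H}{H}\right)^2 .
\]
\end{lemma}

\begin{proof}
Multiply by $H$. The first term on the right becomes $H\wt H-\ip{A,\wt A}-H/\wt H-\wt H/H$, and the second becomes $H/\wt H+\wt H/H-2$.
\end{proof}

\section{Two-point inequality under a small gradient assumption}\label{Sec: two-point}

This section proves \eqref{eq: intro two-point} for graphs of small slope, and with it the following estimate.

\begin{proposition}\label{PROP: small gradient}
For every $n\ge2$ there is $\theta=\theta(n)\in(0,1/8]$ such that the following holds. If $\Sigma=(x,u(x))$ is a smooth $2$-convex solution of \eqref{eq: main} over $B_r\subset\R^n$, with $0<r\le1$ and $|Du|\le\theta$ in $B_r$, then
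\[
|\kappa(0)|\le\exp\left(C(n)r^{-2}\right).
\]
\end{proposition}

\begin{proof}
In Steps 1--4, the constants $C$ depend only on $n$, and not on $\theta$ or $r$. We decrease $\theta\le1/8$ finitely many times, depending on these constants.

\medskip
\emph{Step 1. The test function.} Put
\[
K=r^{-2},\qquad \gamma=\frac\theta K,\qquad \varepsilon=\gamma^2e^{-1/\gamma},\qquad
\varphi(s)=\gamma\int_0^s\log\left(1+\frac\tau\varepsilon\right)\mathrm d\tau .
\]
Then $\varphi'(\gamma^2)\ge1$, and $\varphi(s)\ge s\varphi'(s)/2$ because $\varphi'$ is concave. For $P=(y,z)\in B_r\times\R$, set
\[
t(P)=u(y)-z,\qquad \psi(P)=K|y|^2 .
\]
Derivatives of $t$ and $\psi$ are always Euclidean derivatives in $\R^{n+1}$. Consider
\[
Z(X,P)=t(P)-\varphi(s)-s\,\psi(P),\qquad s=|P-X|,
\]
on the set
\[
\mathcal D=\left\{(X,P):\ X=(x,u(x))\in\Sigma,\ \ \ip{N(X),P-X}=0,\ \ |y|\le r/2,\ \ s\le\gamma^2\right\}.
\]
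This set is compact, since $\gamma^2\le r/4$. On $\mathcal D$ we have
\[
t(P)=u(y)-u(x)-Du(x)\cdot(y-x)\le2\theta s,
\]
and therefore
\begin{equation}\label{eq: rough}
Z\le s\left(2\theta-\tfrac12\varphi'(s)-\psi\right).
\end{equation}
So $Z\le0$ wherever $s=0$, $s=\gamma^2$ or $|y|=r/2$.

We claim that $Z\le0$ on $\mathcal D$. Suppose not. Then $Z$ has a positive maximum at a pair $(X,P)$ with $0<s<\gamma^2$ and $|y|<r/2$. Until the end of Step 4, everything is evaluated at this pair. Write
\[
e=\frac{P-X}{s},\qquad p=\varphi'(s)+\psi,\qquad \lambda=\frac ps,\qquad \mu=\varphi''(s),\qquad \delta=\lambda-\mu .
\]
The penalty satisfies $|D\psi|\le K$, $|D\psi|^2=4K\psi$ and $D^2\psi\le2KI$. The quantity $\delta$ will be the good term. The next claim lists what we need to know about it. Its short proof, and that of Claim \ref{CL: frame} below, are given at the end of the section.

\begin{claim}\label{CL: scalars}
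We have
\begin{equation}\label{eq: sizes}
0<p\le4\theta,\qquad \frac K{2\theta}\le\mu\le\frac{\theta}{Ks},\qquad \delta\ge\frac{Ks\mu^2}{2\theta},
\end{equation}
and
\begin{equation}\label{eq: absorb}
p\lambda\le12\theta\delta,\qquad |D\psi|\le b\delta+\frac{Ks}{b}\quad\text{for every } b>0 .
\end{equation}
\end{claim}

In particular, $4\le 4K\le\mu\le\lambda$ and $Ks\le\theta$.

\medskip
\emph{Step 2. First variation.} The constraint function $G(X,P)=\ip{N(X),P-X}$ on $\Sigma\times\R^{n+1}$ has the nonzero differential
\[
\mathrm dG(\xi,\zeta)=\ip{N,\zeta}-sA(e,\xi),\qquad \xi\in T_X\Sigma,\ \zeta\in\R^{n+1}.
\]
Hence there is a Lagrange multiplier $m$ such that $(X,P)$ is a critical point of $Z+mG$. Differentiating in $P$ and in $X$ gives
\begin{equation}\label{eq: first}
Dt=pe-mN+sD\psi,\qquad mAe=\lambda e .
\end{equation}

Let $Y=(y,u(y))$. A tilde marks quantities of $\Sigma$ at $Y$; those without a tilde are taken at $X$. Since $Dt=(Du(y),-1)$, we have $|Dt|=\wt W$ and $T_Y\Sigma=(Dt)^\perp$. Pairing the first equation in \eqref{eq: first} with $E$ and with $N$, we find
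\begin{equation}\label{eq: m}
m=W(1+p\ip{e,E})\ge\frac12,\qquad m\le\wt W+Ks .
\end{equation}
By the second equation in \eqref{eq: first}, $e$ is a principal direction. Complete $e_1=e$ to an orthonormal principal basis $e_1,\dots,e_n$ of $T_X\Sigma$, without ordering the $\kappa_i$. Then
\[
m\kappa_1=\lambda,\qquad 0<s\kappa_1\le2p .
\]
The two tangent planes are matched as follows.

\begin{claim}\label{CL: frame}
The number $\beta=2|D\psi|/\lambda$ satisfies $\beta\le4\theta$ and $\lambda\beta^2\le16Ks$. There are vectors $\zeta_i=e_i+a_ie$ with $|a_i|\le\beta$, for $2\le i\le n$, and an orthonormal basis $f_1,\dots,f_n$ of $T_Y\Sigma$, such that
\[
|f_1-e|\le C(p+\beta),\qquad |f_i-\zeta_i|\le C\beta^2\quad(i\ge2).
\]
\end{claim}

Let $\wt A=(\wt h_{ij})$ be the second fundamental form at $Y$ in this basis. Since $D^2t$ is $D^2u(y)$ acting on horizontal parts, and $|\wt A|\le\wt H$, we have
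\begin{equation}\label{eq: D2t}
D^2t(f_i,f_j)=\wt W\,\wt h_{ij},\qquad |D^2t|\le C\wt H .
\end{equation}

\medskip
\emph{Step 3. Second variation.} At the critical point $(X,P)$, the Hessian of $Z+mG$ is nonpositive on $\ker\mathrm dG$, that is, on the pairs $(\xi,\zeta)$ with
\begin{equation}\label{eq: admissible}
\ip{N,\zeta}=s\kappa_1\ip{e,\xi}.
\end{equation}
To compute this Hessian, move $X$ along the geodesic with velocity $\xi$, and $P$ along the straight line with velocity $\zeta$. Put $a=\ip{\zeta-\xi,e}$. By \eqref{eq: geodesic}, the Codazzi equations and $e\perp N$,
\[
s'=a,\qquad s''=\frac{|\zeta-\xi|^2-a^2}{s},\qquad G''=A(\xi,\xi)-2\ip{A\xi,\zeta}-s(\nabla_eA)(\xi,\xi).
\]
Also $Z''=D^2t(\zeta,\zeta)-ps''-\mu a^2-2a\ip{D\psi,\zeta}-sD^2\psi(\zeta,\zeta)$. So \eqref{eq: admissible} implies
\begin{equation}\label{eq: second}
\begin{split}
D^2t(\zeta,\zeta)+mA(\xi,\xi)&-2m\ip{A\xi,\zeta}-ms(\nabla_eA)(\xi,\xi)\\
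&\le\lambda|\zeta-\xi|^2-\delta a^2+2a\ip{D\psi,\zeta}+2Ks|\zeta|^2 .
\end{split}
\end{equation}
We make three choices of $(\xi,\zeta)$, each of which satisfies \eqref{eq: admissible}.

\smallskip
\emph{(i) Moving $P$ alone.} Take $\xi=0$ and a unit vector $\zeta\in T_X\Sigma$. Then
\[
D^2t(\zeta,\zeta)\le\lambda-\delta\ip{\zeta,e}^2+4K\le2\lambda .
\]
The horizontal parts of these vectors cover all directions and have length at least $1/W$. Hence $D^2u(y)\le C\lambda I$, and so $\wt H\le C\lambda$. Using \eqref{eq: D2t}, and then the particular choice $\zeta=e$, we obtain
\begin{equation}\label{eq: at Y}
|D^2t|\le C\lambda,\qquad D^2t(e,e)\le\mu+4K\le2\mu .
\end{equation}

\smallskip
\emph{(ii) Moving both points together.} For $i\ge2$, take $\xi=e_i$ and $\zeta=\zeta_i$. Then $a=a_i$ and $\ip{A\xi,\zeta}=\kappa_i$. Since $2\beta|D\psi|=\lambda\beta^2$,
\[
D^2t(\zeta_i,\zeta_i)-m\kappa_i-msh_{ii1}\le\mu\beta^2+2\beta|D\psi|+CKs\le CKs .
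\]
By \eqref{eq: at Y} and Claim \ref{CL: frame}, replacing $\zeta_i$ by $f_i$ costs at most $C\lambda\beta^2\le CKs$. Thus
\begin{equation}\label{eq: ii}
\wt W\,\wt h_{ii}-m\kappa_i-msh_{ii1}\le CKs\qquad(i\ge2).
\end{equation}

\smallskip
\emph{(iii) Moving the points towards each other.} Take $\xi=e$ and $\zeta=-e+s\kappa_1N$. Then $a=-2$, and \eqref{eq: second} gives
\[
D^2t(\zeta,\zeta)+3\lambda-msh_{111}\le\lambda(4+4p^2)-4\delta+C|D\psi|+CKs .
\]
Replacing $-\zeta$ by $f_1$ costs at most $C\lambda(p+\beta)=C(p\lambda+2|D\psi|)$. Since $\lambda=m\kappa_1$, we get
\begin{equation}\label{eq: 11}
\begin{split}
\wt W\,\wt h_{11}-m\kappa_1-msh_{111}&\le-4\delta+C_1(p\lambda+|D\psi|)+CKs\\
&\le-2\delta+CKs,
\end{split}
\end{equation}
where $C_1=C_1(n)$. The last line uses \eqref{eq: absorb} with $b=1/C_1$ and $12\theta C_1\le1$.

\medskip
\emph{Step 4. The contradiction.} Multiply \eqref{eq: ii} by $F^{ii}$ and \eqref{eq: 11} by $F^{11}$, and add. The derivatives of $A$ cancel by \eqref{eq: F}. Using $m\le\wt W+Ks$ and $H\ge1$, we are left with
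\[
\wt W\Big(\sum_iF^{ii}\wt h_{ii}-2\Big)+2\delta F^{11}\le CKsH .
\]
Divide by $H$, and apply Lemma \ref{LEM: Garding} to $A=\operatorname{diag}(\kappa_i)$ and $\wt A=(\wt h_{ij})$. With $\wt W\ge1$ and the lower bound for $\delta$ in \eqref{eq: sizes}, this yields
\begin{equation}\label{eq: key}
\frac{\wt H}{2}\left|\frac AH-\frac{\wt A}{\wt H}\right|^2+\frac1{\wt H}\left(1-\frac{\wt H}{H}\right)^2+\frac{Ks\mu^2}{\theta}\left(1-\frac{\kappa_1}{H}\right)\le CKs .
\end{equation}
All three terms are nonnegative, so each is at most $CKs$. The third term and $F^{11}\ge1/H$ give
\begin{equation}\label{eq: H large}
\frac1{H^2}\le1-\frac{\kappa_1}{H}\le\frac{C\theta}{\mu^2}.
\end{equation}
In particular $\kappa_1/H\ge1-C\theta$. Since $\wt H\ge1$ and $Ks\le\theta$, the first term then gives $\wt h_{11}\ge(1-C\sqrt\theta)\wt H$. As $|f_1-e|\le C\theta$, it follows from \eqref{eq: at Y} and \eqref{eq: D2t} that, for small $\theta$,
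\[
2\mu\ge D^2t(e,e)\ge\wt W\,\wt h_{11}-C\theta\wt H\ge\tfrac12\wt H .
\]
The second term in \eqref{eq: key}, together with \eqref{eq: sizes}, now gives
\[
\big(1-\wt H/H\big)^2\le CKs\mu\le C\theta .
\]
For small $\theta$ this forces $H\le2\wt H\le8\mu$. Then \eqref{eq: H large} says that $1/64\le C\theta$, which is false once $\theta=\theta(n)$ is small enough. Hence $Z\le0$ on $\mathcal D$.

\medskip
\emph{Step 5. The curvature bound.} For $x$ near $0$, take $X=(x,u(x))$ and $P=(0,u(x)-x\cdot Du(x))$. This pair lies in $\mathcal D$, with $\psi(P)=0$ and $s^2\le2|x|^2$. Therefore
\[
u(0)-u(x)+x\cdot Du(x)\le\varphi(s)\le\varphi''(0)|x|^2 .
\]
The left side equals $\frac12D^2u(0)(x,x)+O(|x|^3)$. So $D^2u(0)\le2\varphi''(0)I$, and
\[
|\kappa(0)|\le H(0)\le2n\varphi''(0)=\frac{2n}{\gamma}\exp\left(\frac1\gamma\right).
\]
Since $\gamma=\theta(n)r^2$, the proposition follows.
\end{proof}

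It remains to check the two claims.

\begin{proof}[Proof of Claim \ref{CL: scalars}]
Since $Z>0$, \eqref{eq: rough} gives $p\le4\theta$. The bounds on $\mu=\gamma/(s+\varepsilon)$ follow from $s\le s+\varepsilon\le2\gamma^2$ and $\gamma=\theta/K$. Next,
\[
\delta-\frac\psi s=\frac1s\int_0^s\big(\varphi''(\tau)-\varphi''(s)\big)\,\mathrm d\tau
=\frac1s\int_0^s\frac{\gamma(s-\tau)}{(\tau+\varepsilon)(s+\varepsilon)}\,\mathrm d\tau\ge\frac{s\mu^2}{2\gamma}.
\]
This proves \eqref{eq: sizes}, and also that $\psi\le s\delta$. Hence $|D\psi|\le2\sqrt{Ks\delta}\le b\delta+Ks/b$. Finally, $s\delta\le p$ and $\gamma\le\theta$ give
\[
p\lambda=s(\delta+\mu)^2\le2s\delta^2+2s\mu^2\le(2p+4\gamma)\delta\le12\theta\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{CL: frame}]
By \eqref{eq: sizes}, $|D\psi|\le K\le2\theta\lambda$, so $\beta\le4\theta$. Since $\psi\le p$, we also have $\lambda\beta^2=16K\psi/\lambda\le16Ks$.

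Let $t_i=\ip{Dt,e_i}$. By \eqref{eq: first}, the numbers $|t_1-p|,|t_2|,\dots,|t_n|$ are at most $s|D\psi|=p\beta/2$. In particular $p/2\le t_1\le2p$, and $a_i=-t_i/t_1$ satisfies $|a_i|\le\beta$ for $i\ge2$. The $n$ vectors
\[
\zeta_2=e_2+a_2e,\quad\dots,\quad\zeta_n=e_n+a_ne,\quad e+t_1E
\]
are orthogonal to $Dt$, so they lie in $T_Y\Sigma$. They are within $2p+\beta$ of the orthonormal vectors $e_2,\dots,e_n,e$. Apply the Gram--Schmidt process to them in this order, and call the result $f_2,\dots,f_n,f_1$. For small $\theta$ we get $|f_1-e|\le C(p+\beta)$. Moreover $\ip{\zeta_i,\zeta_j}=\ip{e_i,e_j}+a_ia_j$, so the process moves $\zeta_2,\dots,\zeta_n$ by at most $C\beta^2$.
\end{proof}

\section{Proof of curvature estimates}\label{Sec: curvature}

\begin{proof}[Proof of Theorem \ref{THM: curvature}]
Let $\theta$ be as in Proposition \ref{PROP: small gradient}. We only have to write $\Sigma$ as a graph over its tangent space $T$ at $X_0=(0,u(0))$.

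The linear isomorphism $x\mapsto v=(x,Du(0)\cdot x)$ from $\R^n$ to $T$ does not decrease lengths. So a piece of $\Sigma$ is parametrized by
\[
X_0+v+R(v),\qquad v\in T,\ |v|<\rho,
\]
where $R(v)=\big(u(x)-u(0)-Du(0)\cdot x\big)E$. The map $R$ vanishes at $0$, and it is $\frac\theta2$-Lipschitz because $\omega_{Du}(\rho)\le\theta/2$.

Let $R^\top$ be the component of $R$ in $T$. By the contraction principle, $v\mapsto v+R^\top(v)$ has a $2$-Lipschitz inverse on the ball of radius $\rho/2$ in $T$. By the inverse function theorem, this inverse is as smooth as $u$. Over that ball, the piece of $\Sigma$ is therefore the graph of a $\theta$-Lipschitz function in the direction $N(X_0)$. The upward normal of the new graph is still $N$, so its principal curvatures are unchanged. Proposition \ref{PROP: small gradient} with $r=\rho/2$ gives \eqref{eq: estimate}.
\end{proof}

\section{Interior regularity for $C^1$ viscosity solutions}\label{Sec: regularity}

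The only property of a viscosity solution $u$ that we use is the following. If a smooth $2$-convex graph touches the graph of $u$ from above, then it has $\sigma_2(\kappa)\ge1$ at the contact point. If it touches from below, then $\sigma_2(\kappa)\le1$ there.

As observed in \cite{FS}, smooth approximations of $u$ need not have equicontinuous gradients. Proposition \ref{PROP: small gradient} only asks for a small gradient, and this follows from a small height. The proof is a variant of Korevaar's gradient estimate \cite{Korevaar}.

\begin{lemma}\label{LEM: flat}
Let $\theta=\theta(n)$ be as in Proposition \ref{PROP: small gradient}. There is $\eta=\eta(n)>0$ such that every smooth $2$-convex solution of \eqref{eq: main} over $B_{2r}$, with $r\le1$ and $|u|\le\eta r$, satisfies $|Du|\le\theta$ in $B_r$.
\end{lemma}

\begin{proof}
Given $x_0\in B_r$, replace $u$ by $u(x_0+rx)/r$. Then $|u|\le\eta$ and $\sigma_2(\kappa)=r^2\le H$ on $\overline{B_1}$, and we must estimate $Du(0)$.

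On $\Sigma$, write $\Delta_F=F^{ij}\nabla_i\nabla_j$, $w=\ip{N,E}=1/W$, and $V=\nabla u=E-wN$. Thus $|V|^2=1-w^2$. By \eqref{eq: geodesic} and $F^{ij}h_{ijk}=0$,
\[
\nabla w=-AV,\qquad \Delta_Fw=-wF^{ij}h_{ik}h_{kj}\le0,\qquad \Delta_Fu=2r^2w\ge0 .
\]
Similarly, $\big|\nabla|x|^2\big|\le2$ and $\Delta_F|x|^2\le2(n-1)H+4r^2\le CH$. Consider
\[
Q=w-\eta^{-3/2}(u+2\eta)^2+2|x|^2 .
\]
For small $\eta$ we have $Q\ge2-9\sqrt\eta>Q(0)$ on $\partial B_1$, so $Q$ has an interior minimum. At that point, $\ip{\nabla Q,V}=0$ gives
\[
A(V,V)\le-2\eta^{-1/2}|V|^2+4|V| .
\]
So either $|V|\le2\sqrt\eta$ or $A(V,V)\le0$. In the second case $F^{ij}V_iV_j\ge H|V|^2$, and
\[
0\le\Delta_FQ\le-2\eta^{-3/2}H|V|^2+CH .
\]
In both cases $|V|^2\le C\eta$, and hence $w\ge w^2\ge1-C\eta$ at the minimum point. Consequently $1/W(0)\ge Q(0)\ge\min Q\ge1-C\sqrt\eta$. This gives $|Du(0)|\le\theta$ for small $\eta$.
\end{proof}

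To pass from smooth solutions to viscosity solutions we use two classical results, as does \cite{FS}.

\begin{enumerate}
\item[(a)] (Ivochkina \cite[Theorem 4.1]{Ivochkina}.) Let $n\ge3$, and let $B\subset\R^n$ be a ball whose radius is less than a dimensional constant. For any smooth boundary values on $\partial B$, equation \eqref{eq: main} has a $2$-convex solution in $C^\infty(B)\cap C(\overline B)$ taking these values.
\item[(b)] (Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT}.) A smooth $2$-convex solution of \eqref{eq: main} with $\|u\|_{C^2(B_r)}\le M$ satisfies $\|u\|_{C^j(B_{r/2})}\le C(n,j,r,M)$ for every $j$. These estimates apply because $\sigma_2^{1/2}(\kappa)$ is concave in $D^2u$ and, by \eqref{eq: F}, uniformly elliptic on such solutions.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{THM: regularity}]
It suffices to show that $\Sigma$ is a smooth hypersurface near any given point. As in Section \ref{Sec: curvature}, write $\Sigma$ near this point as a $C^1$ graph over the tangent plane. A touching hypersurface is tangent to $\Sigma$, and so it is locally a graph in both coordinate systems. The viscosity property is therefore preserved, and we may assume that $u(0)=0$ and $Du(0)=0$.

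Fix $r$ so small that (a) applies on $B_{2r}$ and $|u|\le\eta r/2$ on $\overline{B_{2r}}$. Let $u_k$ be solutions given by (a) with $|u_k-u|\le1/k$ on $\partial B_{2r}$. The dilated function $u_k^\tau(x)=u_k(\tau x)/\tau$ is $2$-convex and has $\sigma_2(\kappa)=\tau^2$. Hence $u-u_k^\tau$ has no interior maximum in $B_{2r}$ if $\tau<1$, and no interior minimum in $B_{2r/\tau}$ if $\tau>1$. Letting $\tau\to1$, we obtain $|u_k-u|\le1/k$ in $B_{2r}$.

For large $k$, Lemma \ref{LEM: flat} gives $|Du_k|\le\theta$ in $B_r$. Proposition \ref{PROP: small gradient}, applied on balls of radius $r/2$, then bounds $D^2u_k$ on $B_{r/2}$ independently of $k$. By (b), all derivatives of $u_k$ are bounded on $B_{r/4}$ independently of $k$. The limit $u$ is therefore smooth in $B_{r/4}$.
\end{proof}

\end{document}
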